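\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Af}{\mathbf{A}_{\mathrm{f}}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\et}{\text{\textup{\'et}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
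\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spherical varieties and the vanishing of Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special cycles attached to $U(n-1,1)\subset\SO(2n-1,2)$ were introduced by
Cornut as higher-dimensional Heegner points, and Loeffler's vertical norm
relations assemble them into Iwasawa cohomology classes. We prove that for
$n\ge2$ all of these classes vanish on every automorphic representation whose
transfer to $\GL_{2n}$ is cuspidal, and so whenever the associated Galois
representation is irreducible. A generic parameter can support a non-zero class
only if it factors through the Sakellaridis--Venkatesh dual group of the
spherical variety. The same holds for $U(n)$-periods on definite orthogonal
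groups. The proof rests on a linear relation between the Kneser neighbour
operators of $\SO(2n)$, $\SO(2n+1)$ and $\SO(2n+2)$. We also prove vanishing for
four sporadic spherical pairs, and for a proposed Euler system for
$\GSp_4\times\GSp_4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
This paper asks whether the norm-compatible families attached to spherical
varieties are non-zero. The model case is that of Heegner points. They arise
from the pair $U(1)\subset\SO(3)$, they satisfy norm relations in ring class
towers, and Kolyvagin's method turns these relations into bounds for Selmer
groups. The bounds have content only because the points do not all vanish; in
the $p$-adic anticyclotomic tower, this is a theorem of Cornut and Vatsal
\cite{CV}.

Cornut \cite{Cor} proposed the following generalisation. Let $E/F$ be a CM
extension, and let $W$ be a Hermitian space of dimension $n$ over $E$, of
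signature $(n-1,1)$ at one real place of $F$ and $(n,0)$ at the others. We view
$W$ as a quadratic space over $F$, and form the orthogonal sum $V=W\oplus Fe$,
where $e$ has totally positive norm. The inclusion
\[ H=U(W)\ \subset\ G=\SO(V) \]
underlies a morphism of Shimura data. For neat $K\subset G(\Af)$, the Shimura
variety $Y(K)$ of $G$ has dimension $2n-1$. By a \emph{special cycle} we mean the
image in $Y(K)$ of a $G(\Af)$-translate of a geometric connected component of the
Shimura variety of $H$. Such a cycle has codimension $n$, so it has a class in
\begin{equation}\label{eq:class}
 H^{2n}_{\et}\big(Y(K)_{E'},\Qb_p(n)\big)
\end{equation}
for any number field $E'$ over which it is defined. This is the arithmetic middle
degree. An automorphic representation $\pi$ of $G$ is therefore expected to cut
out classes in $H^1(E',\rho_\pi)$, where $\rho_\pi$ is a symplectic Galois
representation of dimension $2n$.

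The aim of \cite{Cor} is to use these classes as an Euler system for $\rho_\pi$
(see \cite{Shah} for a discussion of the Hecke relations involved). Loeffler
\cite{Loe} proved vertical norm relations for general spherical pairs, and
observed in \S6 of that paper that they extend Cornut's classes over the $p$-adic
anticyclotomic tower. The same section lists further pairs to which the method
applies. The norm relations do not decide whether any of these classes is
non-zero, and for Cornut's pair with $n\ge2$ the question appears to have
remained open; cf.\ \cite[\S1]{CFL}.

\subsection{Results of the paper}
We show that the answer is negative whenever $\rho_\pi$ is irreducible. Fix an
isomorphism $\Qb_p\cong\CC$. By the \emph{$\pi$-component} of a class in
\eqref{eq:class} we mean its projection to the generalised eigenspace of $\pi$ for
the unramified Hecke operators. We write $\psi_\pi$ for the weak transfer of $\pi$
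to an isobaric representation of $\GL_{2n}(\A)$, where $\A$ is the ad\`ele ring of
$F$. We call $\pi$ \emph{stable} if $\psi_\pi$ is cuspidal.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\pi$ be an automorphic representation of $G(\A)$.
\begin{enumerate}[(i)]
\item If $\pi$ is stable, the class of every special cycle has zero
$\pi$-component, for every level $K$, field $E'$ and prime $p$.
\item Suppose that $\psi_\pi$ is a sum of self-dual cuspidal representations of
even degrees, as happens when $\pi$ is discrete with a generic Arthur parameter.
If the class of some special cycle has non-zero $\pi$-component, then
\[ \psi_\pi=\phi^-\boxplus\phi^+,\qquad
 \deg\phi^-=2\lfloor n/2\rfloor,\quad \deg\phi^+=2\lceil n/2\rceil . \]
\end{enumerate}
\end{theorem}

For cuspidal cohomological $\pi$, the representation $\rho_\pi$ is constructed as
a direct sum over the constituents of $\psi_\pi$ \cite[\S3]{Shin}. So part (i)
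applies whenever $\rho_\pi$ is irreducible. In that case all of Cornut's classes
are zero, and so is every layer of their anticyclotomic extension
(Corollary \ref{cor:iw}). Our method applies equally to automorphic periods.

\begin{theorem}\label{thm:periods}
Suppose instead that $W$ is totally positive definite, with $n\ge2$. Let $\chi$ be
an automorphic character of $U(1)$, and let $\pi$ be an automorphic representation
of $G(\A)$ on which
\[ P_\chi(\varphi)=\int_{H(F)\backslash H(\A)}\varphi(h)\chi(\det h)\,dh \]
is not identically zero. Then $\pi$ is not stable. If $\psi_\pi$ is a sum of
self-dual cuspidal representations of even degrees, it decomposes as in
Theorem \ref{thm:main}(ii).
\end{theorem}

The dual group of the spherical variety $H\backslash G$ is
$\Sp_{2\lfloor n/2\rfloor}\times\Sp_{2\lceil n/2\rceil}$ \cite{KS}. Thus
Theorem \ref{thm:periods} proves, for definite forms of this variety and generic
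parameters, the necessary condition for distinction predicted by Sakellaridis and
Venkatesh \cite{SV}. Theorem \ref{thm:main} shows that the same condition governs
Abel--Jacobi classes.

No single unramified place explains the vanishing. The variety $H\backslash G$ has
maximal rank, so at a split place the unramified principal series in general
position do carry $H$-invariant forms \cite{Sak}. The closest earlier results that
we know are the vanishing theorems for periods of cusp forms in \cite{AGR}, and the
study of the analogous variety $\Sp_{2n}\backslash\GL_{2n+1}$ in \cite{LX}. These
use Fourier expansions, which are not available on anisotropic groups, and they do
not concern Abel--Jacobi classes.

We place $G$ between two even orthogonal groups $G^-\subset G\subset G^+$, in $2n$
and $2n+2$ variables. A special cycle is a pushforward from $G^-$. It is also a
pullback from $G^+$, because of the classical isomorphism
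$U(n)\backslash\SO(2n+1)\cong U(n+1)\backslash\SO(2n+2)$. A count of lattices
(Proposition \ref{prop:rel}) relates the Hecke operators of the three groups. From
it we deduce that a non-zero class or period produces automorphic representations
$\sigma^\pm$ of $G^\pm$ such that
\begin{equation}\label{eq:trace}
 a_v(\sigma^+)+a_v(\sigma^-)=\big(q_v^{1/2}+q_v^{-1/2}\big)\,a_v(\pi)+\theta_v
\end{equation}
for almost all $v$. Here $q_v$ is the norm of $v$, $a_v$ is the trace of the Satake
parameter, and $\theta_v$ is the corresponding trace for a representation of
$\GL_2$ induced from $E$. When $\pi$ is stable, neither of $G^\pm$ has large enough
rank for this to be possible.

The proof of \eqref{eq:trace} uses no trace formula. The last step uses Shin's weak
transfer theorem \cite{Shin}, whose one hypothesis, the weighted fundamental lemma,
is proved in the preprint \cite{HD}. It also uses an estimate of Jiang \cite{Jia}.
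In \S\ref{sec:brion} we treat several other pairs from Loeffler's list by a simpler
argument, and say which questions remain open.

\section{Formalism of Hecke-finite forms}

We first isolate the property of cycle classes and periods that the argument needs.
In this section $n\ge2$, and the signature of $W$ plays no role.

\subsection{Three orthogonal groups}
Extend the Hermitian form $\langle\ ,\ \rangle$ to the orthogonal sum $W\oplus Ee$,
so that $\langle e,e\rangle$ is the given norm of $e$. The underlying quadratic form
is $x\mapsto\langle x,x\rangle$, with bilinear form
$(x,y)=\tr_{E/F}\langle x,y\rangle$. Choose $\delta\in E^\times$ with
$\bar\delta=-\delta$, and put $e'=\delta e$. Multiplication by $\delta$ is
skew-adjoint for $(\ ,\ )$. We have quadratic spaces
\[ V^-=W\ \subset\ V=W\oplus Fe\ \subset\ V^+=W\oplus Ee=V\oplus Fe', \]
with special orthogonal groups $G^-\subset G\subset G^+$. Put $H^+=U(W\oplus Ee)$
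and $H^-=H$. A superscript $?$ stands for $-$, $+$ or nothing.

\begin{lemma}\label{lem:fact}
If $k$ is $F$ or a completion of $F$, the map
$H(k)\backslash G(k)\to H^+(k)\backslash G^+(k)$ is bijective. If $k$ is a
completion, it is a homeomorphism.
\end{lemma}

\begin{proof}
The group $G$ is the stabiliser of $e'$ in $G^+$, so $H^+\cap G=H$. For
$g\in G^+(k)$, the vectors $e'$ and $ge'$ have the same non-zero norm. Witt's
theorem gives $h\in H^+(k)$ with $he'=ge'$, and then $h^{-1}g\in G(k)$. The last
assertion is the open mapping theorem for the transitive action of $G(k)$.
\end{proof}

\subsection{Test functions}\label{sec:test}
Fix an automorphic character $\chi$ of $U(1)$, and regard it as a character of
$H^?(\A)$ through the determinant. Let $\cS^?$ be the space of smooth functions
$\Phi:G^?(\Af)\to\CC$, compactly supported modulo $H^?(\Af)$, such that
$\Phi(hg)=\chi(h)\Phi(g)$ for $h\in H^?(\Af)$.

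Choose an $\cO_E$-lattice $L^-\subset W$, and put $L=L^-\oplus\cO_Fe$ and
$L^+=L\oplus\cO_Fe'$. Call a finite place $v$ \emph{good} if it is odd and
unramified in $E$, both $\delta$ and $\langle e,e\rangle$ are units at $v$, the
lattice $L_v^-$ is self-dual, and $\chi_v$ is unramified. Almost all places are
good. At a good place we use the following notation.
\begin{itemize}
\item $K_v^?$ is the stabiliser of $L_v^?$ in $G^?(F_v)$. The map $g\mapsto gL_v^?$
identifies $G^?(F_v)/K_v^?$ with the set of self-dual lattices in $V_v^?$.
\item $\Phi_v^?$ is the function supported on $H^?(F_v)K_v^?$ with
$\Phi_v^?(hk)=\chi_v(h)$.
\item If $\Psi$ is a function on $G^-(F_v)/K_v^-$, then $i(\Psi)$ is its extension
by zero to $G(F_v)/K_v$. It is supported on the lattices which contain $e$. Clearly
$i(\Phi_v^-)=\Phi_v$.
\item $\theta_v=0$ if $v$ is inert in $E$. If $v$ splits, then
$U(1)(F_v)\cong F_v^\times$, and $\theta_v=\chi_v(\varpi)+\chi_v(\varpi)^{-1}$ for a
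uniformiser $\varpi$.
\end{itemize}

Call a self-dual lattice $M\subset V_v^+$ \emph{Hermitian} if $\delta M=M$. As $v$
is unramified in $E$, the Hermitian lattices form a single orbit under $H^+(F_v)$.
The same is true for $V_v^-$ and $H(F_v)$. Set $\omega(hL_v^+)=\chi_v(h)$ for
$h\in H^+(F_v)$, and $\omega(M)=0$ if $M$ is not Hermitian. Then
$\Phi_v^+(g)=\omega(gL_v^+)$.

\begin{lemma}\label{lem:basic}
The restriction of $\Phi_v^+$ to $G(F_v)$ is $\Phi_v$.
\end{lemma}

\begin{proof}
Suppose that $g\in G(F_v)$ and that $gL_v^+$ is Hermitian. This lattice contains
$e'$, hence $\cO_{E,v}e$, which splits off as an orthogonal summand. The complement
is $hL_v^-$ for some $h\in H(F_v)$. So $gL_v^+=hL_v^+$, and $g\in hK_v$.
\end{proof}

\subsection{Hecke-finite forms}
Two self-dual lattices in $V_v^?$ are \emph{neighbours}, in the sense of Kneser, if
their intersection has index $q_v$ in each. Let $T_v^?$ be the Hecke operator which
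sums a function over the neighbours of a lattice. It is attached to the minuscule
cocharacter $(1,0,\dots,0)$. By \cite[\S2.1]{Kot}, its eigenvalue on an unramified
representation $\sigma$ is therefore
\begin{equation}\label{eq:satake}
 q_v^{(\dim V^?-2)/2}\,a_v(\sigma),
\end{equation}
where $a_v(\sigma)$ is the trace of the Satake parameter in the standard
representation of the $L$-group.

Let $K\subset G(\Af)$ be open compact, and let $\Phi\in\cS^K$. For every
sufficiently large finite set $S$ of finite places, all $v\notin S$ are good, and
\[ K=K_S\times\prod_{v\notin S}K_v,\qquad
 \Phi=\Phi_S\otimes\bigotimes_{v\notin S}\Phi_v . \]
By Lemma \ref{lem:fact}, $\Phi_S$ extends uniquely to a smooth function $\Phi_S^+$
on $G^+(F_S)$ which transforms by $\chi$ under $H^+(F_S)$. By Lemma
\ref{lem:basic}, the element
$\Phi^+=\Phi_S^+\otimes\bigotimes_{v\notin S}\Phi_v^+$ of $\cS^+$ extends $\Phi$.
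Let $\TT^?$ be the polynomial ring $\CC[T_v^?:v\notin S]$. We define elements of
$\cS^K$ by
\begin{align*}
 t\cdot\Phi&=(t\Phi^+)|_{G(\Af)} &&(t\in\TT^+),\\
 t\cdot\Phi&=\Phi_S\otimes i\Big(t\,\textstyle\bigotimes_{v\notin S}\Phi_v^-\Big)
 &&(t\in\TT^-).
\end{align*}
A maximal ideal of $\TT^?$ is \emph{automorphic} if it is defined by the eigenvalues
\eqref{eq:satake} of an automorphic representation of $G^?(\A)$.

\begin{definition}
A linear form $\lambda:\cS^K\to\CC$ is \emph{Hecke-finite} if the following holds
for every $\Phi\in\cS^K$ and every sufficiently large $S$. There are ideals
$\fa^\pm\subset\TT^\pm$, each a finite product of automorphic maximal ideals (with
repetitions allowed), such that $\lambda(t\cdot\Phi)=0$ for all $t\in\fa^+$ and all
$t\in\fa^-$.
\end{definition}

\section{Examples of Hecke-finite forms}

\subsection{\'Etale cohomology}
Suppose that $W$ has the signature fixed in the introduction, and that $\chi$ is
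trivial at infinity. Let $\cD^?$ be the space of oriented negative planes in $V^?$
at the indefinite place. Let $\cD_H^?\subset\cD^?$ consist of the planes which are
complex lines, with their complex orientation. Thus $\cD_H^-=\cD_H$ is the ball of
negative lines in $W$, and $\cD_H^+$ is the ball of negative lines in $W\oplus Ee$.
The codimension $c$ of $\cD_H^?$ in $\cD^?$ is $n-1$ for $G^-$, and $n$ for $G$ and
$G^+$.

For neat $U\subset G^?(\Af)$, let $Y^?(U)$ be the Shimura variety with complex
points $G^?(F)\backslash\big(\cD^?\times G^?(\Af)/U\big)$. Put
\[ M^?(U)=\varinjlim_{E'}H^{2c}_{\et}\big(Y^?(U)_{E'},\Qb_p(c)\big), \]
where $E'$ runs over number fields and the cohomology is Jannsen's continuous \'etale
cohomology \cite{Jan}. The existence of trace maps shows that enlarging $E'$, or
shrinking $U$, induces injective maps.

\begin{lemma}\label{lem:finite}
For large $S$, the module $M^?(U)$ is killed by a finite product of automorphic
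maximal ideals of $\TT^?$.
\end{lemma}

\begin{proof}
The Betti cohomology of $Y^?(U)$ is finite-dimensional, and its systems of Hecke
eigenvalues are automorphic \cite{Fra}. So it is killed by such a product $\fa$. The
Hochschild--Serre spectral sequence is Hecke-equivariant, and $\fa$ kills its $E_2$
page. Hence $\fa^{2c+1}$ kills the abutment in degree $2c$, for every $E'$.
\end{proof}

We index cycles by test functions, as in \cite{CFL}. For $\Psi\in(\cS^?)^U$, let
$Z^?(\Psi)$ be the cycle on $Y^?(U)$ whose pullback to $\cD^?\times\{g\}$ is
\begin{equation}\label{eq:cycle}
 \sum_{\gamma\in H^?(F)\backslash G^?(F)}\Psi(\gamma g)\,[\gamma^{-1}\cD_H^?].
\end{equation}
This construction commutes with right translation and with shrinking $U$, hence with
Hecke operators.

Suppose that $\Psi$ is supported on $H^?(\Af)gU$, with $\Psi(g)=1$. Consider the
Shimura variety of $H^?$ of level $H^?(\Af)\cap gUg^{-1}$, and weight its
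fundamental cycle by the locally constant function $\chi$. Then $Z^?(\Psi)$ is the
pushforward of this cycle under the finite map $[z,h]\mapsto[z,hg]$. In particular,
every $Z^?(\Psi)$ is an algebraic cycle defined over $\Qb$. We write
$z^?(\Psi)\in M^?(U)$ for its class. By strong approximation, the functions $\chi$
span the locally constant functions on the Shimura variety of $H$. So every special
cycle is a linear combination of cycles $Z(\Psi)$, for varying $\chi$.

\begin{proposition}\label{prop:etale}
Let $K$ be neat. Any linear form on $\cS^K$ which vanishes on the kernel of
$z:\cS^K\to M(K)$ is Hecke-finite.
\end{proposition}

\begin{proof}
Fix $\Phi\in\cS^K$ and a large set $S$.

We first treat $G^-$. Let $g_1,\dots,g_r\in G(F_S)$ represent the double cosets in
$G^-(F_S)\backslash G(F_S)/K_S$ which meet the support of $\Phi_S$. Put
$U_a=G^-(\Af)\cap g_aKg_a^{-1}$, and define $\Phi_a\in(\cS^-)^{U_a}$ by
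$\Phi_a(m)=\Phi(mg_a)$. For $t\in\TT^-$, the function $t\cdot\Phi$ is supported on
$\bigsqcup_aG^-(\Af)g_aK$, and $(t\cdot\Phi)(mg_a)=(t\Phi_a)(m)$. The description of
our cycles as pushforwards therefore gives
\[ z(t\cdot\Phi)=\sum_{a=1}^r j_{a,*}\big(t\,z^-(\Phi_a)\big), \]
where $j_a:Y^-(U_a)\to Y(K)$ is the finite map $[z,m]\mapsto[z,mg_a]$. Lemma
\ref{lem:finite} now supplies $\fa^-$.

For $G^+$, choose a neat level $U^+=U_S^+\prod_{v\notin S}K_v^+$ fixing $\Phi^+$.
Put $K'=K\cap U^+$, and let $j:Y(K')\to Y^+(U^+)$ be the natural map. The domain
$\cD^+$ is open in the quadric of isotropic lines in the complexification of $V^+$.
Inside it, $\cD$ is the hyperplane section defined by $e'$, and $\cD_H^+$ is open in
the projective space of an eigenspace of $\delta$. The linear form $(\ ,e')$ is
non-zero on this eigenspace. So $\cD$ and $\cD_H^+$ meet transversally, and their
intersection is $\cD_H$.

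By Lemma \ref{lem:fact}, we may take the representatives $\gamma$ in
\eqref{eq:cycle} for $G^+$ to run over $H(F)\backslash G(F)$. These preserve $\cD$.
Intersecting term by term with $\cD$, we obtain
\[ z(t\cdot\Phi)=j^*\big(t\,z^+(\Phi^+)\big)\quad\text{in }M(K'),
 \qquad\text{for }t\in\TT^+ . \]
Since $M(K)\to M(K')$ is injective, Lemma \ref{lem:finite} supplies $\fa^+$.
\end{proof}

We say that a linear form $\lambda$ on $\cS^K$ \emph{belongs to} $\pi$ if
$\lambda\circ T_v=q_v^{n-1/2}a_v(\pi)\lambda$ for almost all $v$.

\begin{corollary}\label{cor:etale}
If the class of some special cycle on $Y(K)$ has non-zero $\pi$-component, then for
some $\chi$ there is a non-zero Hecke-finite form on $\cS^K$ belonging to $\pi$.
\end{corollary}

\begin{proof}
Let $\fm\subset\TT$ be the maximal ideal of $\pi$. By Lemma \ref{lem:finite}, the
localisation $M(K)_\fm$ is a direct summand of $M(K)$ killed by a power of $\fm$.
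For some $\chi$, the image $N$ of $\cS^K$ in $M(K)_\fm$ is non-zero. It is a
$\TT$-submodule, so $N/\fm N\ne0$. Compose $\cS^K\to N/\fm N$ with any non-zero
linear form, and apply Proposition \ref{prop:etale}.
\end{proof}

\subsection{Periods}
Now let $W$ be totally positive definite, and let $\chi$ be arbitrary.

\begin{proposition}\label{prop:periods}
If $P_\chi$ is non-zero on $\pi$, then for some $K$ there is a non-zero Hecke-finite
form on $\cS^K$ belonging to $\pi$.
\end{proposition}

\begin{proof}
Choose $K$ and $\varphi\in\pi^K$ with $P_\chi(\varphi)\ne0$. Let $\Phi_\infty$ be a
continuous function on the compact group $G^+(F_\infty)$ which transforms on the
left by $\chi_\infty$ under $H^+(F_\infty)$, and whose right translates span a
finite-dimensional space. For $\Psi\in\cS^?$, let $Z^?(\Psi)$ now be the automorphic
form
\[ g\longmapsto\sum_{\gamma\in H^?(F)\backslash G^?(F)}
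 (\Phi_\infty\otimes\Psi)(\gamma g). \]
For $\Psi\in\cS^K$, put
\[ \lambda(\Psi)=\int_{G(F)\backslash G(\A)}Z(\Psi)\,\varphi
 =\int_{H(\A)\backslash G(\A)}(\Phi_\infty\otimes\Psi)(g)\,P_\chi(g\varphi)\,dg . \]
Lemma \ref{lem:fact} and the Peter--Weyl theorem allow us to choose $\Phi_\infty$ so
that $\lambda\ne0$. The neighbour relation is symmetric, so $\lambda$ belongs to
$\pi$.

Let $\Phi\in\cS^K$. For $t\in\TT^+$, Lemma \ref{lem:fact} shows that
$Z(t\cdot\Phi)$ is the restriction of $tZ^+(\Phi^+)$ to $G(\A)$. Automorphic forms
on $G^+$ of a given level, with finitely many given archimedean types, form a
finite-dimensional space. This gives $\fa^+$.

For $t\in\TT^-$, we have
$Z(t\cdot\Phi)(g)=\sum_{\gamma\in G^-(F)\backslash G(F)}f_t(\gamma g)$, where
\[ f_t(g)=\sum_{\beta\in H(F)\backslash G^-(F)}
 \big(\Phi_\infty\otimes(t\cdot\Phi)\big)(\beta g). \]
With $g_a$ as in the proof of Proposition \ref{prop:etale}, the function $f_t$ is
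right $K$-invariant and supported on $\bigcup_aG^-(\A)G(F_\infty)g_aK$. For
$x\in G(F_\infty)g_a$, the function $m\mapsto f_t(mx)$ on $G^-(\A)$ is obtained by
applying $t$ to $m\mapsto f_1(mx)$. As $x$ and $a$ vary, the latter functions span a
finite-dimensional space of automorphic forms on $G^-$. So there is an ideal $\fa^-$
of the required kind such that $f_t=0$ for all $t\in\fa^-$.
\end{proof}

\section{The vanishing machine}

\subsection{Hermitian neighbours}
Fix a good place $v$, and write $\cO=\cO_{F,v}$ and $q=q_v$. We recall the usual
description of neighbours (cf.\ \cite[Chapter 3]{CL}). If $M$ is a self-dual
lattice, its neighbours correspond bijectively to the isotropic lines $\ell$ in
$\bar M=M/\varpi M$. Lifting a generator of $\ell$ to an isotropic vector $x\in M$,
the neighbour is
\[ M_\ell=\cO\varpi^{-1}x+\{y\in M:(x,y)\in\varpi\cO\}. \]
One recovers $\ell$ as the image of $\varpi M_\ell$ in $\bar M$. For self-dual
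$M\subset V_v^+$, let $\cN(M)$ be the set of $\ell$ for which $M_\ell$ is Hermitian.

\begin{lemma}\label{lem:nbr}
Let $M\subset V_v^+$ be a self-dual lattice.
\begin{enumerate}[(i)]
\item Suppose that $M$ is Hermitian. If $v$ is inert, then $\cN(M)$ is empty. If $v$
splits, then $\cN(M)$ consists of all the lines in the two eigenspaces of $\delta$
on $\bar M$. The ratio $\omega(M_\ell)/\omega(M)$ is $\chi_v(\varpi)$ for one
eigenspace and $\chi_v(\varpi)^{-1}$ for the other.
\item Suppose that $M$ is not Hermitian and $\cN(M)\ne\emptyset$. Then
$\varpi\delta M\subset M$, and the image $\Delta$ of $\varpi\delta M$ in $\bar M$ is
a plane. The set $\cN(M)$ consists of all $q+1$ lines in $\Delta$, and
$\omega(M_\ell)$ is the same for all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M_\ell$ is Hermitian, then $\delta$ preserves the image $\ell$ of
$\varpi M_\ell$. There is no such line when $v$ is inert. When $v$ splits, $M$ is
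the sum of two eigenlattices $A_1$ and $A_2$, which are totally isotropic and dual
to each other, and $H^+(F_v)=\GL(A_1\otimes F_v)$. A line $\ell\subset\bar A_1$ is
spanned by the first vector of some basis of $A_1$. Then $M_\ell=hM$ with
$h=\operatorname{diag}(\varpi^{-1},1,\dots,1)$. For $\ell\subset\bar A_2$ the same
holds with $\det h=\varpi$.

(ii) Let $\ell\in\cN(M)$, and put $P=M_\ell$. Then $M$ is the neighbour of $P$
defined by an isotropic vector $x\in P$. By (i), applied to $P$, the vectors $x$ and
$\delta x$ are linearly independent in $\bar P$. Since $P$ is self-dual, there is
$y\in P$ with $\langle x,y\rangle=\delta$. After adding an $\cO_{E,v}$-multiple of
$x$ to $y$, we may assume $\langle y,y\rangle=0$. So there is an orthogonal
decomposition
\[ P=(\cO_{E,v}x\oplus\cO_{E,v}y)\oplus P_0,\qquad \delta P_0=P_0 . \]
We have $(x,\delta x)=(x,y)=0$, while $(x,\delta y)$ is a unit. Hence
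\[ M=\cO\varpi^{-1}x\oplus\cO y\oplus\cO\delta x\oplus\cO\varpi\delta y\oplus P_0 . \]
The operator $\varpi\delta$ sends the first two basis vectors to the third and
fourth. It sends the third, the fourth and $P_0$ into $\varpi M$. So $\Delta$ is the
plane spanned by $\delta x$ and $\varpi\delta y$. The line $\ell$, being the image
of $\varpi P$, is spanned by $\varpi\delta y$. Since $\Delta$ depends only on $M$,
we have shown that every element of $\cN(M)$ lies in $\Delta$.

It remains to find $q+1$ Hermitian neighbours of $M$ with the same value of
$\omega$. Put $B=\cO x\oplus\cO\varpi y$ and $B'=\cO x\oplus\cO y$, so that
\[ M=\varpi^{-1}B\oplus\delta B\oplus P_0,\qquad P=B'\oplus\delta B'\oplus P_0 . \]
Let $\SL(B)$ act $E_v$-linearly on $E_vx\oplus E_vy$, and trivially on $P_0$. On
$F_vx\oplus F_vy$ the Hermitian form is $\delta$ times an alternating form, so
$\SL(B)$ acts through elements of $H^+(F_v)$ of determinant one. It fixes $M$, and
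it permutes transitively the $q+1$ lattices which contain $B$ with index $q$. The
orbit of $P$ therefore consists of $q+1$ Hermitian neighbours of $M$, on each of
which $\omega$ takes the value $\omega(P)$.
\end{proof}

\subsection{The three-term relation}

\begin{proposition}\label{prop:rel}
At every good place, we have an equality of functions on $G(F_v)$:
\[ (T_v^+\Phi_v^+)|_{G(F_v)}+q\cdot i(T_v^-\Phi_v^-)
 =(q+1)\,T_v\Phi_v+q^n\theta_v\,\Phi_v . \]
\end{proposition}

\begin{proof}
We evaluate at a self-dual lattice $\Lambda\subset V_v$, and put
$M=\Lambda\oplus\cO e'$. By Lemma \ref{lem:basic}, $\Phi_v(\Lambda)=\omega(M)$. Let
$s^+$, $s$ and $s^-$ be the values of $T_v^+\Phi_v^+$, $T_v\Phi_v$ and
$i(T_v^-\Phi_v^-)$. The neighbours of $\Lambda$ correspond to the isotropic lines in
$\bar M$ orthogonal to $e'$. If $e\in\Lambda$, the neighbours of $\Lambda\cap V_v^-$
correspond to those orthogonal to both $e$ and $e'$. So
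\[ s^+=\sum_{\ell\in\cN(M)}\omega(M_\ell),\qquad
 s=\sum_{\substack{\ell\in\cN(M)\\ \ell\perp e'}}\omega(M_\ell),\qquad
 s^-=\sum_{\substack{\ell\in\cN(M)\\ \ell\perp e,\,e'}}\omega(M_\ell), \]
except that $s^-=0$ if $e\notin\Lambda$. We must show that
\begin{equation}\label{eq:count}
 s^++qs^-=(q+1)s+q^n\theta_v\,\omega(M).
\end{equation}

Suppose that $M$ is Hermitian, so that $e\in\Lambda$. If $v$ is inert, every term of
\eqref{eq:count} is zero. If $v$ splits, each eigenspace of $\delta$ on $\bar M$ has
dimension $n+1$. On it, the linear forms $(\ ,e)$ and $(\ ,e')$ are non-zero and
proportional. Writing $[m]=(q^m-1)/(q-1)$, Lemma \ref{lem:nbr}(i) gives
\[ s^+=[n+1]\,\theta_v\,\omega(M),\qquad s=s^-=[n]\,\theta_v\,\omega(M). \]
Now \eqref{eq:count} follows from $[n+1]=[n]+q^n$.

Suppose that $M$ is not Hermitian, so that $\omega(M)=0$. We may assume that
$\cN(M)$ is non-empty. Let $\Delta$ be the plane of Lemma \ref{lem:nbr}(ii), and let
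$w$ be the common value of $\omega(M_\ell)$. Since $\delta$ is skew-adjoint and $M$
is self-dual, a vector $u\in M$ has reduction orthogonal to $\Delta$ if and only if
$\delta u\in M$. Recall that $\delta e=e'$, and that $\delta e'$ is a unit multiple
of $e$. There are two possibilities.
\begin{itemize}
\item If $e\in\Lambda$, then $\Delta$ is orthogonal to $e$ and $e'$, and
$s^+=s=s^-=(q+1)w$.
\item If $e\notin\Lambda$, then exactly one line of $\Delta$ is orthogonal to $e'$.
So $s^+=(q+1)w$, $s=w$ and $s^-=0$.
\end{itemize}
In both cases \eqref{eq:count} holds.
\end{proof}

\subsection{Comparison of eigenvalues}
Proposition \ref{prop:rel} concerns only the functions $\Phi_v^?$, so it can be used
just once at each place. The next lemma shows that this is enough. Call a polynomial
\emph{multilinear} if it has degree at most one in each variable.

\begin{lemma}\label{lem:alg}
Let $R$ be the polynomial ring over $\CC$ in infinitely many variables $X_v$. Let
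$\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_s$ be $\CC$-algebra maps
$R\to\CC$, not necessarily distinct. Suppose that for each $(a,b)$ we have
$\alpha_a(X_v)\ne\beta_b(X_v)$ for infinitely many $v$. Then there is a multilinear
$f\in R$ such that
\[ 1-f\in\prod_a\ker\alpha_a,\qquad f\in\prod_b\ker\beta_b . \]
\end{lemma}

\begin{proof}
Choose $rs$ distinct variables $X_{ab}$ with $\alpha_a(X_{ab})\ne\beta_b(X_{ab})$,
and put
\[ f_a=\prod_{b=1}^s\frac{X_{ab}-\beta_b(X_{ab})}{\alpha_a(X_{ab})-\beta_b(X_{ab})},
 \qquad f=1-\prod_{a=1}^r(1-f_a). \]
Then $f_a\in\prod_b\ker\beta_b$ and $1-f_a\in\ker\alpha_a$. The polynomial $f$ is
multilinear because the chosen variables are distinct.
\end{proof}

\begin{theorem}\label{thm:trace}
Suppose that there is a non-zero Hecke-finite form $\lambda$ on $\cS^K$ belonging to
$\pi$. Then there are automorphic representations $\sigma^\pm$ of $G^\pm(\A)$ such
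that \eqref{eq:trace} holds for almost all $v$.
\end{theorem}

\begin{proof}
Choose $\Phi$ with $\lambda(\Phi)\ne0$. Take $S$ large enough that the ideals
$\fa^\pm$ exist, and that $\lambda\circ T_v=q_v^{n-1/2}a_v(\pi)\lambda$ for all
$v\notin S$. Define a ring isomorphism $\kappa:\TT^+\to\TT^-$ by
\[ \kappa(T_v^+)=b_v-q_vT_v^-,\qquad
 b_v=(q_v+1)q_v^{n-1/2}a_v(\pi)+q_v^n\theta_v . \]
We claim that
\begin{equation}\label{eq:multi}
 \lambda(f\cdot\Phi)=\lambda(\kappa(f)\cdot\Phi)\qquad
 \text{for all multilinear }f\in\TT^+ .
\end{equation}
It suffices to take $f=\prod_{v\in I}T_v^+$ for a finite set $I$. By Proposition
\ref{prop:rel}, the function $f\cdot\Phi$ is obtained from $\Phi$ by replacing the
tensor factor $\Phi_v$, for each $v\in I$, with
\[ (q_v+1)T_v\Phi_v+q_v^n\theta_v\Phi_v-q_v\,i(T_v^-\Phi_v^-). \]
The operator $T_v$ on $\cS^K$ acts on the factor at $v$ alone. So, one place at a
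time, we may replace $T_v\Phi_v$ by $q_v^{n-1/2}a_v(\pi)\Phi_v$ without changing the
value of $\lambda$. The resulting function is $\kappa(f)\cdot\Phi$, and this proves
\eqref{eq:multi}.

Write $\fa^+=\prod_a\ker\alpha_a$ and $\kappa^{-1}(\fa^-)=\prod_b\ker\beta_b$. If
the hypothesis of Lemma \ref{lem:alg} held, the polynomial $f$ of that lemma would
give
\[ \lambda(\Phi)=\lambda(f\cdot\Phi)=\lambda(\kappa(f)\cdot\Phi)=0, \]
a contradiction. So some $\alpha_a$ and $\beta_b$ agree on almost all $T_v^+$. Let
$\sigma^+$ and $\sigma^-$ be corresponding automorphic representations. By
\eqref{eq:satake}, for almost all $v$ we have
\[ q_v^n\,a_v(\sigma^+)=b_v-q_v\cdot q_v^{n-1}a_v(\sigma^-). \]
Dividing by $q_v^n$ gives \eqref{eq:trace}.
\end{proof}

\subsection{Transfer to general linear groups}
Let $\mathcal{A}$ be the free abelian group on the cuspidal automorphic
representations of the groups $\GL_N(\A)$, $N\ge1$, not necessarily unitary. We view
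isobaric representations as elements of $\mathcal{A}$ with non-negative
coefficients. The degree, and the traces $a_v$ at almost all places, extend
additively to $\mathcal{A}$. We use two results.
\begin{enumerate}[(A)]
\item A discrete automorphic representation $\sigma$ of the special orthogonal group
of an $N$-dimensional quadratic space over $F$ has a weak transfer $\psi_\sigma$.
This is an isobaric representation of degree $2\lfloor N/2\rfloor$, whose Satake
parameters at almost all places are the images of those of $\sigma$ in the standard
representation \cite{Shin,HD}.
\item If $\tau$ is unitary and cuspidal, with Satake parameters $c_v(\tau)$, then
$\sum_v\sum_{k\ge2}|\tr c_v(\tau)^k|^2q_v^{-k}<\infty$, the sum being over
unramified places \cite{Jia}.
\end{enumerate}
Statement (A) extends to all automorphic $\sigma$. Indeed, $\sigma$ is a subquotient
of the representation induced from a cuspidal representation
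$\tau_1\otimes\dots\otimes\tau_r\otimes\sigma_0$ of a Levi subgroup \cite{Lan}, and
we take $\psi_\sigma=\psi_{\sigma_0}+\sum_i(\tau_i+\tau_i^\vee)$. By strong
multiplicity one \cite{JS}, $\psi_\sigma$ is unique and self-dual.

\begin{lemma}\label{lem:indep}
If $\xi\in\mathcal{A}$ and $a_v(\xi)=0$ for almost all $v$, then $\xi=0$.
\end{lemma}

\begin{proof}
This is the usual argument by Selberg orthogonality. Let $\tau,\tau'$ be unitary
cuspidal, and let $S$ be large. The series
$D(s,\tau',\tau)=\sum_{v\notin S}a_v(\tau')\overline{a_v(\tau)}q_v^{-s}$ converges
absolutely for $s>1$. By (B) and the Cauchy--Schwarz inequality, it differs from
$\log L^S(s,\tau'\times\tau^\vee)$ by $O(1)$ as $s\to1^+$. This $L$-function has a
simple pole at $s=1$ if $\tau'\cong\tau$, and is otherwise finite and non-zero there
\cite{JS,Shahidi}. So $D(s,\tau',\tau)$ is unbounded as $s\to1^+$ exactly when
$\tau'\cong\tau$.

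Suppose $\xi\ne0$, and write $\xi=\sum_im_i\,\tau_i|\cdot|^{t_i}$. Here $m_i\ne0$,
$\tau_i$ is unitary, $t_i$ is real, and the pairs $(\tau_i,t_i)$ are distinct. We
may assume that $t_1$ is maximal. By hypothesis,
$\sum_im_iD(s+t_1-t_i,\tau_i,\tau_1)=0$ for $s>1$. As $s\to1^+$, the term $i=1$ is
unbounded and all the others are bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:periods}]
Suppose that $\pi$ supports a non-zero class or period. By Corollary
\ref{cor:etale} or Proposition \ref{prop:periods}, Theorem \ref{thm:trace} applies.
Let $\Theta$ be the automorphic induction to $\GL_2(\A)$ of the Hecke character
$z\mapsto\chi(z/\bar z)$ of $E$. Its constituents are unitary, and
$a_v(\Theta)=\theta_v$. By Lemma \ref{lem:indep}, the identity \eqref{eq:trace}
becomes
\begin{equation}\label{eq:param}
 \psi_{\sigma^+}+\psi_{\sigma^-}
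 =\psi_\pi|\cdot|^{1/2}+\psi_\pi|\cdot|^{-1/2}+\Theta .
\end{equation}

If $\psi_\pi$ is cuspidal, then $\psi_\pi|\cdot|^{1/2}$ occurs in one of
$\psi_{\sigma^\pm}$. By self-duality, the distinct representation
$\psi_\pi|\cdot|^{-1/2}$ occurs in the same one. Comparing degrees gives
$4n\le2n+2$, which is false for $n\ge2$. So $\pi$ is not stable.

Now let $\psi_\pi$ be a sum of self-dual cuspidal representations $\Pi_i$ of even
degrees. These are unitary. By self-duality, $\Pi_i|\cdot|^{1/2}$ and
$\Pi_i|\cdot|^{-1/2}$ have the same multiplicity in $\psi_{\sigma^-}$, and likewise
in $\psi_{\sigma^+}$. So \eqref{eq:param} gives isobaric decompositions
$\psi_\pi=\phi^-+\phi^+$ and $\Theta=\Theta^-+\Theta^+$ such that
\[ \psi_{\sigma^\pm}=\phi^\pm|\cdot|^{1/2}+\phi^\pm|\cdot|^{-1/2}+\Theta^\pm . \]
Thus $2n=2\deg\phi^-+\deg\Theta^-$, with $0\le\deg\Theta^-\le2$. It follows that
$\deg\phi^-$ is $n-1$ or $n$. Being even, it equals $2\lfloor n/2\rfloor$.
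\end{proof}

\subsection{Anticyclotomic towers}
Return to the Shimura variety $Y(K)$. Let $\rho$ be a quotient of the $\pi$-part of
$H^{2n-1}_{\et}(Y(K)_{\Qb},\Qb_p(n))$, realised over a finite extension of $\QQ_p$,
and let $\rho^\circ\subset\rho$ be a Galois-stable lattice. Let
$E_\infty=\bigcup E_r$ be an infinite abelian $p$-adic Lie extension of $E$.

\begin{corollary}\label{cor:iw}
Let $n\ge2$, and let $\pi$ be stable. Let
$(c_r)\in\varprojlim_rH^1(E_r,\rho^\circ)$ be a family whose images in the groups
$H^1(E_r,\rho)$ are obtained by applying linear maps to $\pi$-components of classes
of special cycles. Then every $c_r$ is torsion. If $H^0(E_\infty,\rho)=0$, then
every $c_r$ is zero.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:main}(i). If $H^0(E_\infty,\rho)=0$, then
$A=H^0(E_\infty,\rho/\rho^\circ)$ is finite, and the torsion subgroup of
$H^1(E_r,\rho^\circ)$ is $H^0(E_r,\rho/\rho^\circ)\subset A$. For large $r$ this
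subgroup equals $A$, and corestriction from $E_{r'}$ to $E_r$ acts on it as
multiplication by $[E_{r'}:E_r]$. This kills $A$ once $r'$ is large.
\end{proof}

The Iwasawa class which \cite[\S4.6]{Loe} attaches to $(G,H)$ is of this form: its
layers are obtained from special cycles by applying Hecke operators at $p$ and the
ordinary projector.

\section{Some example cases}

\subsection{The trivial representation}
This gives a check on the constants in Proposition \ref{prop:rel}. In the definite
case, take $\pi$, $\sigma^\pm$ and $\chi$ to be trivial. Let $\eta$ be the quadratic
character of $E/F$, and let $\mathbf{1}_N$ be the trivial representation of $\GL_N$.
Then
\[ \psi_\pi=\mathbf{1}_{2n},\quad \psi_{\sigma^-}=\mathbf{1}_{2n-1}+\eta^n,\quad
 \psi_{\sigma^+}=\mathbf{1}_{2n+1}+\eta^{n+1},\quad \Theta=\mathbf{1}_1+\eta, \]
and \eqref{eq:param} is the Clebsch--Gordan formula.

\subsection{Small rank}
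For $n=1$ we have $G^-=H$, and \eqref{eq:param} is solved by
$\psi_{\sigma^-}=\Theta$ and
$\psi_{\sigma^+}=\psi_\pi|\cdot|^{1/2}+\psi_\pi|\cdot|^{-1/2}$. This is the one
value of $n$ for which the dual group of $H\backslash G$ is all of $\Sp_{2n}$, which
is why Heegner points escape the argument.

For $n=2$, take $F=\QQ$ and $W$ isotropic. Up to finite covers, $Y$ is a Siegel
threefold, $Y^-$ is a product of two modular curves, and a special cycle is the
product of one of these curves with a CM point of the other. The generic parameters
allowed by Theorem \ref{thm:main} are those of Yoshida type. Here there is a
geometric explanation. Moving the point shows that differences of such cycles come
from the Jacobian of a modular curve, whose Galois representation has no irreducible
constituent of dimension greater than two.

\section{Other pairs in Brion's classification}\label{sec:brion}

\subsection{Pairs with an isolated factor}
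The last example suggests a direct argument for four of the sporadic pairs which
Loeffler \cite[\S6]{Loe} extracts from Brion's classification \cite{Bri}:
\begin{gather*}
 \big((\fsp_4)^2\times\fsl_2,\ (\fsl_2)^3\big),\qquad
 \big((\fsp_4)^3,\ (\fsl_2)^4\big),\\
 \big(\fsl_3\times\fsp_4,\ (\fsl_2)^2\times\ft\big),\qquad
 \big(\fsl_4\times\fsp_4,\ (\fsl_2)^3\times\ft\big).
\end{gather*}
Here $\ft$ is one-dimensional. In each pair, some factor $\fsl_2$ of the subalgebra
maps non-trivially to only one simple factor of the ambient algebra, and does so as
a block of $\fsl_2\times\fsl_2\subset\fsp_4$.

Let $\iota:Y_1\times Y_2\to X$ be a finite map from a product of geometrically
connected open modular curves to a Siegel threefold, at neat levels, arising from
this block embedding. We use canonical models over a number field $k$. Let $\rho$ be
an irreducible representation of $\Gal(\Qb/k)$ over $\Qb_p$, of dimension at least
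three. Let
\[ \epsilon:R\Gamma(X_{\Qb},\Qb_p)\longrightarrow\rho[-3] \]
be a morphism in the derived category of $\Qb_p$-sheaves on
$\operatorname{Spec}k$. One obtains such a morphism whenever $\rho$ is a quotient of
a generalised Hecke eigenspace which is concentrated in degree three.

\begin{proposition}\label{prop:sp4}
Let $Z$ be a smooth $k$-variety, and let $x\in H^j_{\et}(Y_2\times Z,\Qb_p(r))$. Then
$\epsilon\otimes1$ kills the class
\[ (\iota\times1)_*(1\boxtimes x)\in H^{j+2}_{\et}(X\times Z,\Qb_p(r+1)). \]
\end{proposition}

\begin{proof}
Under the K\"unneth isomorphism, the map $x\mapsto(\iota\times1)_*(1\boxtimes x)$ is
induced by the tensor product of the identity of $R\Gamma(Z_{\Qb})$ with
\[ \iota_*\pr_2^*:R\Gamma(Y_{2,\Qb})\longrightarrow R\Gamma(X_{\Qb})(1)[2]. \]
Composing with $\epsilon$ gives a morphism $R\Gamma(Y_{2,\Qb})\to\rho(1)[-1]$. As
$Y_2$ is an affine curve, the source has no cohomology in degrees above one. So this
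morphism is determined by the induced map $H^1(Y_{2,\Qb})\to\rho(1)$. By
Eichler--Shimura theory, the irreducible constituents of $H^1(Y_{2,\Qb})$ have
dimension at most two. Hence the map is zero.
\end{proof}

Globalise one of the four pairs so that the factor $\fsp_4$ in question comes from
$\GSp_4/\QQ$. After a finite cover, each component of the smaller Shimura variety is
a product $Y_1\times Y'$, mapping to $X\times Z$ through a finite map
$Y'\to Y_2\times Z$. So its class has the form in Proposition \ref{prop:sp4}. It
therefore vanishes on every four-dimensional $\rho$ as above which is irreducible on
all open subgroups.

The same applies to the Eisenstein-type family for $\GSp_4\times\GSp_4$ which
\cite[\S6]{Loe} derives from the first of these pairs. There the Siegel unit lives
on a factor of $Y'$, and it is absorbed into $x$.

\subsection{What is left open}
Our results are vanishing theorems. We have not shown that the classes permitted by
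Theorem \ref{thm:main}(ii) are ever non-zero for $n\ge3$. We prove nothing about
non-vanishing for the Gan--Gross--Prasad pairs, whose dual groups impose no
condition of this kind. Neither of our arguments applies to the pair
$(\fsp_8\times\fsp_4,\ \fsp_4\times\fsp_4)$. Finally, Theorem \ref{thm:main} would
hold in Chow groups, by the same proof, if the analogue of Lemma \ref{lem:finite}
were known for them.

\end{document}
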